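\documentclass[reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{quest}[theo]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Sine}{\mathrm{Sine}_{\beta}}

\begin{document}
\title{Large gaps between zeros of derivatives of the stochastic zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stochastic zeta function is the microscopic limit of the characteristic polynomial of the circular $\beta$-ensemble. We determine, to leading exponential order as $s\to\infty$, the probability that its $k$-th derivative has no zero in an interval of $s$ mean spacings. The result holds for every $\beta>0$ and is uniform in $k\geq1$. For $\beta=2$ and $k=o(s)$, Dyson's exponent $\pi^2s^2/8$ is replaced by $(6\sqrt3-10)\pi^2s^2$, while for $s=o(k)$ the exponent is $27k^2/16$. As applications, we find the size of the largest gap in $[0,T]$ and show that $\sqrt{32\log T/(27\beta)}$ differentiations is the sharp threshold beyond which all gaps in $[0,T]$ are bounded. Under the Riemann and GUE hypotheses, we also obtain the frequency of large gaps between zeros of $\xi'$.
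\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The probability of a long interval without eigenvalues is a basic quantity in random matrix theory. Let $X$ be the $\Sine$ process, $\beta>0$, scaled to have intensity one. Then
\begin{equation}\label{dyson}
\log\P\big(X\cap[0,s]=\emptyset\big)\sim-\frac{\beta}{2}\cdot\frac{\pi^2s^2}{8},\qquad s\to\infty.
\end{equation}
This was predicted by Dyson \cite{D}. Much finer expansions are now known; see \cite{E,K} for $\beta=2$ and \cite{VV1} for general $\beta$. Holcomb and Valk\'o \cite{HV} extended \eqref{dyson} to a large deviation principle for the number of points in $[0,s]$. Ben Arous and Bourgade \cite{BB} showed that, for $\beta=2$, the constant in \eqref{dyson} fixes the size of the largest gap in the spectrum.

This paper concerns the same questions for the zeros of the derivatives of a characteristic polynomial. For $a\in\R$ put
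\begin{equation}\label{deff}
\zeta_X(z):=\lim_{R\to\infty}\prod_{x\in X,\,|x|<R}\Big(1-\frac zx\Big),\qquad f_X(z):=\e^{az}\zeta_X(z),\qquad m_X:=\frac{f_X'}{f_X}.
\end{equation}
Here $\zeta_X$ is the stochastic zeta function of Chhaibi, Najnudel and Nikeghbali \cite{CNN} and Valk\'o and Vir\'ag \cite{VV2}. The parameter $a$ represents the field of the distant eigenvalues. It vanishes for the circular ensembles, and equals $\pi E/\sqrt{4-E^2}$ for complex Wigner matrices at energy $E$, see \cite{AW,S}. The zeros of $f_X^{(k)}$ form a stationary point process on $\R$, and our object of study is
\begin{equation*}
E_k(s):=\P\big(f_X^{(k)}\text{ has no zero in }[0,s]\big),\qquad k\geq1.
\end{equation*}

For $\beta=2$ and $a=0$ these processes model the zeros of the derivatives of the Riemann $\xi$-function, whose spacings were studied by Farmer, Gonek and Lee \cite{FGL} and Bui \cite{Bu}. They also test the principle that differentiation evens out zero spacings, see Farmer and Rhoades \cite{FR} and Pemantle and Subramanian \cite{PS}. The closest earlier work is that of Sodin \cite{S}, who introduced the processes with $\beta=2$, $k=1$, and determined the left tail of their spacing distribution. To our knowledge, the right tail has not been determined for any $k\geq1$ or any $\beta$.

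\begin{quest}\label{q}
What replaces \eqref{dyson} for the zeros of $f_X^{(k)}$? How many differentiations are needed to remove all large gaps from a long interval?
\end{quest}

Interlacing does not answer this. For $k=1$, together with \eqref{dyson} and \cite{HV}, it shows only that the constant replacing $\pi^2/8$ lies between $\pi^2/8$ and $\pi^2/2$.

\subsection{Large gap asymptotics for $E_k(s)$}
For $0\leq r<1$ and $|\sigma|<\pi/2$ we abbreviate
\begin{equation*}
S:=\sin\sigma,\qquad C:=\cos\sigma,\qquad q:=\sqrt{1-r^2C^2},\qquad w:=2+r^2+4C^2(1-r^2),
\end{equation*}
\begin{equation}\label{defv}
v_1:=|a|+\frac{\pi(Sw+3rq)}{4C^3(1-r^2)},\qquad v_2:=|a|+\frac{\pi(Sw-3rq)}{4C^3(1-r^2)}.
\end{equation}
For real $s,k\geq0$ define
\begin{equation}\label{defL}
\Lambda(s,k):=\inf\bigg\{\frac{\pi\sqrt{3-r^2}}{4rC^3}\Big(s+\frac k{v_2}-\frac k{v_1}\Big):\ 0<r<1,\ 0\leq\sigma<\frac\pi2,\ v_2>0\bigg\}.
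\end{equation}
Our first result answers the first part of Question \ref{q}.

\begin{theo}\label{main}
Let $\beta>0$ and $a\in\R$. As $s\to\infty$, uniformly over all integers $k\geq1$,
\begin{equation*}
\log E_k(s)=-\frac\beta2\,\Lambda(s,k)^2\,\big(1+o(1)\big).
\end{equation*}
\end{theo}

The infimum can be evaluated in both extreme regimes.

\begin{prop}\label{constants}
Let $t$ be the positive root of $3-6t^2-t^4=8|a|t/\pi$. Then
\begin{equation*}
\Lambda(1,0)^2=\frac{\pi^2}8(1+t^2)^3,\qquad \Lambda(0,1)^2=\frac{27}{16}\bigg(1-\frac{|a|}{\sqrt{a^2+\pi^2}}\bigg)^2.
\end{equation*}
\end{prop}

Being an infimum of linear forms with positive coefficients, $\Lambda$ is homogeneous of degree one, nondecreasing, superadditive and upper semicontinuous. The first two properties give lower semicontinuity. So $\Lambda$ is continuous on $[0,\infty)^2$, and by Proposition \ref{constants} it is strictly increasing in each variable. For $a=0$ we have $t^2=2\sqrt3-3$, and we obtain the following.

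\begin{cor}\label{regimes}
Let $a=0$, $k=k(s)\geq1$ and $s\to\infty$. Then
\begin{equation*}
\log E_k(s)\sim-\frac\beta2\,(6\sqrt3-10)\pi^2s^2\quad\text{if }k/s\to0,\qquad\qquad
\log E_k(s)\sim-\frac\beta2\cdot\frac{27}{16}\,k^2\quad\text{if }k/s\to\infty.
\end{equation*}
\end{cor}

Thus the first differentiation multiplies Dyson's constant by $(2\sqrt3-2)^3=3.138\ldots$, and the next $o(s)$ differentiations leave it unchanged.

\subsection{The largest gap and a threshold for repeated differentiation}
Let $G_k(T)$ be the length of the longest subinterval of $[0,T]$ free of zeros of $f_X^{(k)}$. The next result answers the second part of Question \ref{q}.

\begin{theo}\label{largest}
Let $k=k(T)\geq1$ satisfy $k/\sqrt{\log T}\to\kappa\in[0,\infty]$, and put $\kappa_c:=\sqrt{2/\beta}\,/\Lambda(0,1)$.
\begin{enumerate}
\item[(i)] If $\kappa<\kappa_c$, then $G_k(T)/\sqrt{\log T}$ converges in probability to the unique $\tau_*>0$ with $\Lambda(\tau_*,\kappa)=\sqrt{2/\beta}$.
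\item[(ii)] If $\kappa>\kappa_c$, then there is a constant $s_0$ such that $\P(G_k(T)\leq s_0)\to1$.
\end{enumerate}
\end{theo}

For $a=0$ the threshold is $\kappa_c=\sqrt{32/(27\beta)}$.

\subsection{Consequences for the Riemann $\xi$-function}
By the GUE hypothesis we mean the following statement: for $t$ uniform in $[0,T]$, the points $(\gamma-t)\frac{\log T}{2\pi}$ with $\xi(\frac12+\im\gamma)=0$ converge in law to $\mathrm{Sine}_2$. Sodin \cite{S} proved that, under this hypothesis and the Riemann hypothesis, the zeros of $\xi'$ rescaled in the same way converge in law to those of $\zeta_X'$. Corollary \ref{regimes} therefore gives the following.

\begin{cor}
Assume the Riemann and GUE hypotheses. Then, as $s\to\infty$,
\begin{equation*}
\lim_{T\to\infty}\frac1T\operatorname{meas}\Big\{t\in[0,T]:\ \xi'(\tfrac12+\im u)\neq0\text{ for }t\leq u\leq t+\tfrac{2\pi s}{\log T}\Big\}=\e^{-(6\sqrt3-10+o(1))\pi^2s^2}.
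\end{equation*}
\end{cor}

In the same way, by \cite{AW,S}, Theorem \ref{main} with $\beta=2$ and $k=1$ describes large gaps between the critical points of the characteristic polynomial of a GUE matrix, at every bulk energy.

\subsection{Background for the $\Sine$ process}
Call a locally finite set $X\subset\R$ \emph{regular} if $\#(X\cap[0,t])\sim\#(X\cap[-t,0])\sim t$ and $\sum_{x\in X,\,0<|x|<t}1/x$ converges as $t\to\infty$. For such $X$ the definition \eqref{deff} makes sense, with a factor $z$ if $0\in X$. Moreover $m_{X+t}(z+t)=m_X(z)$, and $m_X(Lz)\to a-\im\pi$ as $L\to\infty$, for $z$ in the upper half-plane $\C_+$. We use three known facts.

\smallskip
\noindent\textbf{(F1)} \cite{VV2,HV} The $\Sine$ process is almost surely regular. Let $Z_N(u)=\prod_{j=1}^N(1-u\e^{-\im\theta_j})$, where the $\theta_j$ are the angles of the circular $\beta$-ensemble. Then $\e^{-\im\pi z}Z_N(\e^{2\pi\im z/N})/Z_N(1)\to\zeta_X(z)$ in law, for the topology of locally uniform convergence.

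\smallskip
\noindent\textbf{(F2)} \cite{KN,CN} Let $\eta,\alpha_0,\alpha_1,\ldots$ be independent and rotation invariant, with $|\eta|=1$ and $|\alpha_n|^2\sim\mathrm{Beta}(1,\beta(n+1)/2)$. Let $P_0=P_0^*=1$, $P_{n+1}=uP_n-\overline{\alpha_n}P_n^*$ and $P_{n+1}^*=P_n^*-\alpha_nuP_n$. Then $Z_N$ has the law of $P_{N-1}^*-\eta uP_{N-1}$. Furthermore, almost surely and locally uniformly in $|u|<1$,
\begin{equation*}
\log P_n^*(u)\to\Gamma(u):=\sqrt{2/\beta}\,\sum_{j\geq1}\frac{\mathcal N_j}{\sqrt j}u^j,
\end{equation*}
where the $\mathcal N_j$ are independent standard complex Gaussians.

\smallskip
\noindent\textbf{(F3)} \cite[Theorem 1.1]{DHLM} Conditionally on the points of $X$ outside a bounded interval $V$, the number of points in $V$ is determined, and their joint density is proportional to $\prod_{i<j}|x_i-x_j|^\beta\prod_j\omega(x_j)$. Here $\omega(x)=\lim_{R\to\infty}\prod_{y\in X\setminus V,\,|y|\leq R}|1-x/y|^\beta$.

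\subsection{Outline of the paper}
In Section \ref{secLD} we prove a large deviation upper bound for the rescaled logarithmic derivative $m_X(L\,\cdot)$, in which the rate is a squared Bergman norm. In Section \ref{secVar} we solve the extremal problem that produces $\Lambda$. Section \ref{secSad} is deterministic: it relates gaps of $f_X^{(k)}$ to limits of $m_X(L\,\cdot)$. Theorem \ref{main} is proved in Section \ref{secMain} and Theorem \ref{largest} in Section \ref{secLarge}. Proposition \ref{constants} is proved in Appendix \ref{app}. The reflection $X\mapsto-X$ exchanges $a$ and $-a$, so from now on we assume $a\geq0$.

\section{Large deviations of the logarithmic derivative}\label{secLD}

Let $\HH$ consist of the holomorphic functions $M$ on $\C_+$ with $\Im M\leq0$, together with the constant $\infty$. By Montel's theorem, $\HH$ is a compact metrisable space under locally uniform convergence. Let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(\C_+)$ with respect to area. For $M$ holomorphic on $\C_+$ put
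\begin{equation*}
M_0:=a-\im\pi,\qquad H:=M-M_0,\qquad I(M):=\frac1\pi\|H\|^2,
\end{equation*}
and let $I(\infty):=\infty$. If $I(M)<\infty$, the mean value inequality on the disc of centre $x+\im y$ and radius $y$ gives
\begin{equation}\label{growth}
\lim_{y\to\infty}M(\im y)=M_0,\qquad \lim_{y\downarrow0}yM(x+\im y)=0\quad(x\in\R).
\end{equation}
If also $M\in\HH$, its Herglotz representation therefore reads
\begin{equation}\label{herg}
M(z)=b+\int_\R\Big(\frac1{z-t}+\frac t{1+t^2}\Big)\rho(\d t),\qquad b=\Re M(\im),
\end{equation}
where $\rho$ is a nonzero positive measure without atoms. The Herglotz measure of $m_X(L\,\cdot)$ is $L^{-1}\sum_{x\in X}\delta_{x/L}$.

Recall that convergence in $\HH$ to a finite limit implies vague convergence of the Herglotz measures. If none of these measures charges an open interval $V$, then the functions, continued by reflection, converge locally uniformly on $(\C\setminus\R)\cup V$.

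\begin{prop}\label{upper}
Let $M\in\HH$ and $c<I(M)$. There is a neighbourhood $\mathcal O$ of $M$ such that
\begin{equation*}
\limsup_{L\to\infty}L^{-2}\log\P\big(m_X(L\,\cdot)\in\mathcal O\big)\leq-\beta c/2.
\end{equation*}
\end{prop}

\begin{proof}
Let $K(z,z')=-\pi^{-1}(z-\overline{z'})^{-2}$ be the Bergman kernel of $\C_+$. For a finite sum $G=\sum_j\overline{\gamma_j}K(\cdot,z_j)$ and any function $F$ on $\C_+$, write $\langle F,G\rangle:=\sum_j\gamma_jF(z_j)$. On the Bergman space this agrees with the inner product. We claim that
\begin{equation}\label{expmom}
\log\E\exp\Big(\frac{\beta L^2}\pi\Re\big\langle m_X(L\,\cdot)-M_0,G\big\rangle\Big)\leq\frac{\beta L^2}{2\pi}\|G\|^2+O(L),
\end{equation}
with an implied constant depending on $G$ and $\beta$.

By (F1), $m_X-M_0$ is the limit in law of $H_N(z):=\frac{\d}{\d z}\log Z_N(u)$, where $u=\e^{2\pi\im z/N}$. In the notation of (F2), $B_n:=P_n/P_n^*$ is a Blaschke product, and we may take
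\begin{equation*}
H_N(z)=\frac{\d}{\d z}\log P_{N-1}^*(u)+\frac{\d}{\d z}\log\big(1-\eta uB_{N-1}(u)\big).
\end{equation*}
By the Schwarz--Pick lemma, the second term has modulus at most $1/\Im z$.

By rotation invariance, $\log P_n^*(u)$ is a martingale, with increments $\log(1-\alpha_nuB_n(u))$. Since $|B_{n+1}|\leq|u||B_n|+|\alpha_n|$ and $\E|\alpha_n|^2=O(1/n)$, we have $\E|B_n(u)|^2=O(1/n)$, locally uniformly in $|u|<1$. So the increments have second moment $O(n^{-2})$, and the martingale converges in $L^2$. Hence the first term is a conditional expectation of $\Gamma_N(z):=\frac{\d}{\d z}\Gamma(\e^{2\pi\im z/N})$. This is a circularly symmetric Gaussian field with
\begin{equation*}
\E\,\Gamma_N(z)\overline{\Gamma_N(z')}=\frac2\beta\Big(\frac{2\pi}N\Big)^2\sum_{j\geq1}j\e^{2\pi\im j(z-\overline{z'})/N}\longrightarrow\frac{2\pi}\beta K(z,z').
\end{equation*}
Now \eqref{expmom} follows from Jensen's inequality, Fatou's lemma as $N\to\infty$, and $K(Lz,Lz')=L^{-2}K(z,z')$.

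Let $M\neq\infty$. The functions $G$ are dense in the Bergman space, so
\begin{equation*}
\sup_G\big(2\Re\langle H,G\rangle-\|G\|^2\big)=\pi I(M).
\end{equation*}
This includes the case $I(M)=\infty$: if the supremum is finite, then $G\mapsto\langle H,G\rangle$ is bounded, and it is represented by a Bergman function that agrees pointwise with $H$. Choose $G$ for which the expression exceeds $\pi c$, let $\mathcal O$ be the set of elements of $\HH\setminus\{\infty\}$ for which it still does, and apply Markov's inequality with \eqref{expmom}.

For $M=\infty$ take $\mathcal O=\{\widetilde M:|\widetilde M(\im)|>R\}$ with $R$ large, and use \eqref{expmom} for the four functions $G=\im^jK(\cdot,\im)$.
\end{proof}

\section{$\Lambda(s,k)$ in terms of an extremal problem}\label{secVar}

Let $M\in\HH$ with $I(M)<\infty$. An interval $[x_1,x_2]$, possibly a single point, is \emph{void} for $M$ if $\rho([x_1,x_2])=0$ and $\int(t-x_j)^{-2}\rho(\d t)<\infty$ for $j=1,2$. In that case \eqref{herg} defines real values $M(x_j)$, and
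\begin{equation*}
D:=\int_\R\frac{\rho(\d t)}{(t-x_1)(t-x_2)}>0,\qquad M(x_1)-M(x_2)=D\,(x_2-x_1).
\end{equation*}

We now introduce the extremal functions. Let $\varphi(z)=(1-z^2)^{3/2}$, with cuts $(-\infty,-1]\cup[1,\infty)$ and $\varphi(0)=1$. In $\C_+$ we have $\varphi(z)=\im z^3+O(|z|)$ at infinity. Fix $-1<z_1\leq z_2<1$ and put $\ell:=z_2-z_1$. With square brackets denoting divided differences, let
\begin{equation*}
U(z):=-\pi\varphi[z,z_1,z_2]+\im\pi(z+z_1+z_2),\qquad M_*(z):=M_0+U'(z)=a-\pi\varphi[z,z,z_1,z_2].
\end{equation*}
Both functions are continuous on $\overline{\C_+}$, and $U=O(|z|^{-1})$, $U'=O(|z|^{-2})$. On the real line $\Im M_*=-\pi n'$, where
\begin{equation}\label{defn}
n(x):=\operatorname{sgn}(x)\frac{(x^2-1)^{3/2}}{(x-z_1)(x-z_2)}\quad(|x|>1),\qquad n(x):=0\quad(|x|\leq1).
\end{equation}
So $M_*$ has the form \eqref{herg} with $\rho(\d t)=n'(t)\,\d t$. The density $n'$ is bounded, but for some $z_1,z_2$ it changes sign. Put
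\begin{equation*}
J:=I(M_*),\qquad \Delta:=-M_*[z_1,z_2].
\end{equation*}
Both depend continuously on $(z_1,z_2)$, also on the diagonal.

\begin{lem}\label{compare}
Let $M\in\HH$ with $I(M)<\infty$, and let $[z_1,z_2]$ be void for $M$. If $z_1<z_2$, assume $M(z_1)\leq M_*(z_1)$ and $M(z_2)\geq M_*(z_2)$. If $z_1=z_2$, assume $M(z_1)=M_*(z_1)$ and $D=\Delta$. Then $I(M)\geq J$.
\end{lem}

\begin{proof}
Let $\alpha:=\pi\varphi[z_1,z_2]$. On the real line
\begin{equation}\label{reU}
u(x):=\Re U(x)=\frac{\pi\varphi(z_1)}{(x-z_1)(x-z_2)}+\frac\alpha{x-z_2}-\frac{\pi(1-x^2)_+^{3/2}}{(x-z_1)(x-z_2)}.
\end{equation}
Thus $u_0(x):=u(x)-\alpha x/(1+x^2)$ is continuous and $O(x^{-2})$. For $\epsilon>0$, both $H_\epsilon:=H(\cdot+\im\epsilon)$ and $U$ belong to the Hardy space $H^2(\C_+)$, so $\int_\R H_\epsilon U\,\d x=0$. By Stokes' theorem,
\begin{equation*}
\Re\langle H_\epsilon,U'\rangle=\Re\frac1{2\im}\int_\R H_\epsilon\overline U\,\d x=\int_\R u\,\Im H_\epsilon\,\d x=\int_\R u_0\,\Im H_\epsilon\,\d x+\pi\alpha\Re H_\epsilon(\im),
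\end{equation*}
where the last step is a residue computation. Now $1-\pi^{-1}\Im H_\epsilon$ is the Poisson integral of $\rho$ at height $\epsilon$. Letting $\epsilon\downarrow0$, we get
\begin{equation*}
\frac1\pi\Re\langle H,U'\rangle=\int_\R u_0\,\d x-\int_\R u_0\,\d\rho+\alpha(b-a).
\end{equation*}
The term subtracted in \eqref{reU} is nonnegative outside $[z_1,z_2]$. Dropping it and using \eqref{herg} at $z_2$ gives
\begin{equation}\label{dual}
\frac1\pi\Re\langle H,U'\rangle\geq\int_\R u_0\,\d x-\pi\varphi(z_1)D+\alpha\big(M(z_2)-a\big).
\end{equation}
The same computation applies to $M_*$ and gives equality, because $n'$ vanishes on $[-1,1]$. For $M_*$ the left side equals $J$.

If $z_1<z_2$, the last two terms of \eqref{dual} add up to
\begin{equation}\label{twoterms}
\frac\pi\ell\Big(\varphi(z_2)\big(M(z_2)-a\big)-\varphi(z_1)\big(M(z_1)-a\big)\Big).
\end{equation}
So in both cases the hypotheses give $\pi^{-1}\Re\langle H,U'\rangle\geq J$. Since $\|U'\|^2=\pi J$, the Cauchy--Schwarz inequality finishes the proof.
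\end{proof}

The pairs $-1<z_1\leq z_2<1$ correspond bijectively to $(r,\sigma)\in[0,1)\times(-\frac\pi2,\frac\pi2)$ through $z_{1,2}=-\sin(\sigma\pm\arcsin(rC))$. Equivalently,
\begin{equation}\label{param}
z_{1,2}=-Sq\mp rC^2,\qquad \sqrt{1-z_{1,2}^2}=C(q\mp rS),\qquad \ell=2rC^2.
\end{equation}

\begin{lem}\label{explicit}
We have $M_*(z_j)=v_j$, with $v_j$ as in \eqref{defv}, and $J=\pi^2(3-r^2)/(4C^2)$. Every pair of real numbers $A\geq B$ equals $(v_1,v_2)$ for some $z_1\leq z_2$, and $z_1=z_2$ exactly when $A=B$.
\end{lem}

\begin{proof}
The values $M_*(z_j)=a-\pi\varphi[z_j,z_j,z_1,z_2]$ are obtained by inserting \eqref{param} into $\varphi=g^3$, $\varphi'=-3zg$ and $\varphi''=3(2z^2-1)/g$, where $g=\sqrt{1-z^2}$.

Let $z_1<z_2$. The first two terms of \eqref{reU} have principal value integral zero over $\R$, and $\mathrm{p.v.}\int_{-1}^1\varphi(x)(x-z)^{-1}\d x=\pi(z^3-\frac32z)$. So the case of equality in \eqref{dual}, together with \eqref{twoterms}, reads
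\begin{equation*}
J=\pi^2\Big(\frac32-z_1^2-z_1z_2-z_2^2\Big)+\frac\pi\ell\Big(\varphi(z_2)(v_2-a)-\varphi(z_1)(v_1-a)\Big).
\end{equation*}
Substituting \eqref{defv} and \eqref{param} gives the stated value. The diagonal follows by continuity.

For the last claim we use
\begin{equation*}
v_1=a-\frac\pi2\int_0^1(1-t)^2\varphi'''(z_1+t\ell)\,\d t,\qquad v_2=a-\frac\pi2\int_0^1t^2\varphi'''(z_1+t\ell)\,\d t.
\end{equation*}
The function $\varphi'''(z)=3z(3-2z^2)(1-z^2)^{-3/2}$ increases strictly from $-\infty$ to $\infty$ on $(-1,1)$. Hence $v_2$ is strictly decreasing in each of $z_1,z_2$, extends continuously to $z_1=-1$, and tends to $-\infty$ as $z_2\to1$. Let $z_B$ solve $a-\frac\pi6\varphi'''(z_B)=B$. For each $z_1\in[-1,z_B]$ there is a unique $z_2\in[z_B,1)$ with $v_2=B$, and it depends continuously on $z_1$. Along this curve $v_1=B$ at $z_1=z_B$, and $v_1\to\infty$ as $z_1\to-1$. So $v_1$ takes the value $A$. By \eqref{defv}, $v_1=v_2$ exactly when $r=0$.
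\end{proof}

For $\tau,\kappa\geq0$, $z_1<z_2$ and $v_1v_2>0$, put $y:=C^2$ and
\begin{equation}\label{defF}
F:=\frac{\sqrt J}\ell\Big(\tau+\frac\kappa{v_2}-\frac\kappa{v_1}\Big)=\tau\,\frac{\pi\sqrt{3-r^2}}{4rC^3}+\kappa\,\frac{6q\sqrt{3-r^2}}\Pi,
\end{equation}
where $\Pi:=16\pi^{-2}C^6(1-r^2)v_1v_2$. Explicitly,
\begin{equation}\label{defPi}
\Pi=4(1+3y-4y^3)-r^2(1+24y^2-16y^3)+\frac{8a}\pi SC^3w+\frac{16a^2}{\pi^2}y^3(1-r^2).
\end{equation}
Call the parameters \emph{good} if $0<r<1$, $0\leq\sigma\leq\pi/3$ and $v_2>0$.

\begin{lem}\label{good}
The infimum of $F$ over all parameters with $v_1v_2>0$ and its infimum over good parameters both equal $\Lambda(\tau,\kappa)$. For good parameters $n'(x)>0$ when $|x|>1$, so that $M_*\in\HH$.
\end{lem}

\begin{proof}
Replacing $\sigma$ by $|\sigma|$ does not decrease $\Pi$ and changes nothing else on the right of \eqref{defF}. For $\sigma\geq0$ we have $v_1>0$, so $\Pi>0$ means $v_2>0$. This identifies the first infimum with \eqref{defL}.

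Fix $r$, and let $\sigma\geq0$ and $0<y\leq\frac14$. The first two terms of \eqref{defPi} have total $y$-derivative $12-48y^2-48r^2y(1-y)\geq12-48y\geq0$, and the other two are nondecreasing in $y$. Also $q$ and $C^{-3}$ decrease in $y$. So replacing $\sigma>\pi/3$ by $\pi/3$ keeps $\Pi>0$ and does not increase $F$.

For good parameters $|z_1+z_2|=2Sq\leq\sqrt3$. Let $x>1$ and $c:=\sqrt3-1$. As $t\mapsto(x-t)^{-1}$ is convex and increasing for $t\leq1$, we have $(x-z_1)^{-1}+(x-z_2)^{-1}\leq(x-1)^{-1}+(x-c)^{-1}$. Therefore
\begin{equation*}
\frac{n'(x)}{n(x)}\geq\frac{3x}{x^2-1}-\frac1{x-1}-\frac1{x-c}=\frac{x^2-(1+2c)x+1+c}{(x^2-1)(x-c)}>0,
\end{equation*}
since the numerator has discriminant $4c^2-3<0$. The case $x<-1$ is symmetric.
\end{proof}

\begin{prop}\label{var}
Let $M\in\HH$ with $I(M)<\infty$, and let $[x_1,x_2]$ be void for $M$ with $M(x_1)M(x_2)>0$. Let $\tau,\kappa\geq0$, and assume one of the following:
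\begin{enumerate}
\item[(a)] $x_1<x_2$ and $x_2-x_1\geq\tau+\kappa/M(x_2)-\kappa/M(x_1)$;
\item[(b)] $x_1=x_2$, $\tau=0$ and $\kappa D\leq M(x_1)^2$.
\end{enumerate}
Then $I(M)\geq\Lambda(\tau,\kappa)^2$.
\end{prop}

\begin{proof}
By Lemma \ref{explicit}, choose $z_1,z_2$ with $v_j=M(x_j)$. Let $\lambda:=(x_2-x_1)/\ell$ in case (a) and $\lambda:=\Delta/D$ in case (b). Lemma \ref{compare} applies to $z\mapsto M(x_1+\lambda(z-z_1))$ and gives $I(M)\geq\lambda^2J$. In case (a), $\lambda\sqrt J\geq F\geq\Lambda(\tau,\kappa)$. In case (b),
\begin{equation}\label{diag}
\sqrt{I(M)}\geq\kappa\,\frac{\sqrt J\,\Delta}{v_1^2}=\kappa\,\frac{6\sqrt3}{\Pi|_{r=0}},
\end{equation}
and the right side is the limit of $F$ as $r\downarrow0$.
\end{proof}

\section{The saddle point method for the zeros of $f_X^{(k)}$}\label{secSad}

Throughout this section the $X_n$ are regular configurations, $f_n:=f_{X_n}$, $k_n\geq1$ and $L_n\to\infty$. We assume that
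\begin{equation}\label{setting}
\kappa_n:=k_n/L_n\to\kappa\in[0,\infty),\qquad M_n:=m_{X_n}(L_n\,\cdot)\to M\ \text{in }\HH,\qquad I(M)<\infty,
\end{equation}
and we put $\Phi(z):=z-\kappa/M(z)$. Our goal is the following result.

\begin{prop}\label{necessary}
Suppose that $s_n\to\infty$, $s_n/L_n\to\tau<\infty$ with $\tau+\kappa>0$, and $f_n^{(k_n)}$ has no zero in $[0,s_n]$. Then $I(M)\geq\Lambda(\tau,\kappa)^2$.
\end{prop}

\subsection{The case $\kappa=0$}

\begin{lem}\label{newton}
Let $\kappa=0$. Suppose that $X_n\cap L_nV=\emptyset$ for an open interval $V$, and that $M>0$ on a compact set $V'\subset V$. Then for large $n$ we have $f_n^{(j)}(x)/f_n(x)>0$ for all $x\in L_nV'$ and $j\leq k_n$.
\end{lem}

\begin{proof}
Write $f_n(x+t)/f_n(x)=\sum_je_jt^j$. Put $k=k_n$, $p_1=m_{X_n}(x)$, and $p_i=\sum_{x'\in X_n}(x-x')^{-i}$ for $i\geq2$. Uniformly in $x\in L_nV'$, the number $p_1$ is bounded below by a positive constant, $p_2=-M_n'(x/L_n)/L_n=O(1/L_n)$, and $d:=\operatorname{dist}(x,X_n)$ is at least a constant times $L_n$. So for large $n$ we have $dp_1\geq4k$ and $p_1^2\geq8kp_2$.

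Newton's identities state that $je_j=\sum_{i=1}^j(-1)^{i-1}p_ie_{j-i}$. We show by induction that $je_j\geq\frac12p_1e_{j-1}>0$ for $1\leq j\leq k$. The induction hypothesis gives $0<e_{j-i}\leq(2k/p_1)^{i-1}e_{j-1}$, and $|p_i|\leq p_2d^{2-i}$. So the terms with $i\geq2$ have total modulus at most
\begin{equation*}
\frac{2kp_2}{p_1}\,e_{j-1}\sum_{i\geq2}\Big(\frac{2k}{dp_1}\Big)^{i-2}\leq\frac{4kp_2}{p_1}\,e_{j-1}\leq\frac12p_1e_{j-1}.\qedhere
\end{equation*}
\end{proof}

\begin{lem}\label{count}
Let $f=f_X$ with $X$ regular, $k\geq1$ and $x<c<y$. Let $h$ be obtained from $f$ by dividing out finitely many zeros in $(-\infty,c]$, and $\tilde h$ by dividing out finitely many zeros in $(c,\infty)$. If $h^{(j)}(x)/h(x)>0$ and $(-1)^j\tilde h^{(j)}(y)/\tilde h(y)>0$ for all $j\leq k$, then $f^{(k)}$ has a zero in $[x,y]$.
\end{lem}

\begin{proof}
The real-rooted polynomials $(1+az/R)^R\prod_{x'\in X,\,|x'|<R}(1-z/x')$, $R\in\mathbb N$, converge to $f$ locally uniformly, and they satisfy the hypotheses for large $R$. So we may assume that $f$ is a real-rooted polynomial of large degree $d$.

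Descartes' rule of signs is exact for real-rooted polynomials. Hence $h^{(k)}$ and $h$ have the same number of zeros in $(x,\infty)$. If $g$ is real-rooted and $g_1(z)=(z-x')g(z)$ with $x'\in\R$, then all real linear combinations of $g$ and $g_1$ are real-rooted. The same then holds for $g^{(k)}$ and $g_1^{(k)}$, so these two polynomials interlace. Restoring the missing factors of $h$ one at a time therefore never lowers the number of zeros of the $k$-th derivative in $(x,\infty)$.

Thus $f^{(k)}$ has at least as many zeros in $(x,\infty)$ as $f$ has in $(c,\infty)$. Likewise it has at least as many zeros in $(-\infty,y)$ as $f$ has in $(-\infty,c]$. These two counts add up to at least $d$, while $f^{(k)}$ has degree $d-k$. So at least $k$ of its zeros lie in $(x,y)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{necessary} for $\kappa=0$]
By Rolle's theorem, $f_n$ has at most $k_n=o(L_n)$ zeros in $[0,s_n]$. Hence $\rho((0,\tau))=0$, and $M$ is real analytic and strictly decreasing on $(0,\tau)$.

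Suppose that $M(c)=0$ for some $c\in(0,\tau)$. Delete from $X_n$ its points in $[0,cL_n]$, and let $h_n$ be the resulting function. The deletion changes $M_n(z)$ by at most $\kappa_n/\Im z$, so it does not change the limit $M$. Lemma \ref{newton} thus applies to $h_n$ at $x=cL_n/2$. Similarly, delete the points in $(cL_n,s_n]$ to get $\tilde h_n$, and apply the mirror image of Lemma \ref{newton} at $y=(c+\tau)L_n/2$. Lemma \ref{count} now gives a zero of $f_n^{(k_n)}$ in $[0,s_n]$, a contradiction.

So $M$ has constant sign on $(0,\tau)$. Proposition \ref{var}(a), applied to $[\delta,\tau-\delta]$, gives $I(M)\geq\Lambda(\tau-2\delta,0)^2$. Let $\delta\downarrow0$.
\end{proof}

\subsection{The case $\kappa>0$}
Saddle point arguments for high derivatives are well established; see \cite{BE,PS,CJ}, and \cite{HK} for the global evolution of the zeros. We need a version that assumes only \eqref{setting}.

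\begin{lem}\label{saddle}
Let $\kappa>0$.
\begin{enumerate}
\item[(a)] Suppose that $z_0\in\C_+$ and $x_0:=\Phi(z_0)\in\R$. Then there are a real neighbourhood $V_0$ of $x_0$ and a constant $c_0$ such that, for large $n$, every interval of length $c_0$ in $L_nV_0$ contains a zero of $f_n^{(k_n)}$.
\item[(b)] Suppose that $z_0$ lies in an open interval $V$ with $X_n\cap L_nV=\emptyset$, and that $M(z_0)>0$ and $\Phi'(z_0)>0$. Then there is a real neighbourhood $V_0$ of $x_0:=\Phi(z_0)$ such that, for large $n$, $f_n^{(k_n)}$ has no zero in $L_nV_0$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (a), $z_0$ is a fixed point of the self-map $x_0+\kappa/M$ of $\C_+$. By \eqref{growth} this map is not an automorphism, so the Schwarz lemma gives $|(\kappa/M)'(z_0)|<1$. Thus in both cases $\Re\Phi'(z_0)>0$, and $\Phi_n(z):=z-\kappa_n/M_n(z)$ converges to $\Phi$ uniformly on a disc around $z_0$. For $x$ in a small real neighbourhood $V_0$ of $x_0$, the equation $\Phi_n(z)=x$ therefore has a unique solution $z_n(x)$ near $z_0$. It is analytic in $x$ with bounded derivative, and it is real in case (b).

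Put $F_n(z):=f_n(L_nz)$, $k=k_n$ and $z_n(x)=x+\varrho\,\e^{\im\theta_n}$ with $\varrho>0$. In case (a), $\theta_n$ stays in a compact subset of $(0,\pi)$. In case (b), $\theta_n=0$. Cauchy's formula gives
\begin{equation*}
\frac{F_n^{(k)}(x)}{k!}=\frac1{2\pi}\int_{-\pi}^\pi\e^{L_n\psi(\theta)}\,\d\theta,\qquad \e^{L_n\psi(\theta)}:=\frac{F_n(z)}{(z-x)^k},\quad z=x+\varrho\,\e^{\im\theta}.
\end{equation*}
Near $\theta_n$ we have $\psi'=\im((z-x)M_n(z)-\kappa_n)$. Hence $\psi'(\theta_n)=0$ and $\psi''(\theta_n)=-\kappa_n\Phi_n'(z_n(x))$, and $\psi'''$ is uniformly bounded there. So there are $c,\delta>0$, independent of $n$ and $x$, with
\begin{equation*}
\Re\psi(\theta)\leq\Re\psi(\theta_n)-c(\theta-\theta_n)^2,\qquad|\theta-\theta_n|\leq\delta.
\end{equation*}

The function $\Re\psi$ is a concave function of $\cos\theta$. Indeed, the exponential factor of $F_n$ contributes an affine function, and a zero at $x+d$ contributes a positive multiple of $\log(\varrho^2+d^2-2\varrho d\cos\theta)$, up to a constant. Consequently $\Re\psi(\theta)\leq\Re\psi(\theta_n)-c\delta^2$ for all $\theta\in[0,\pi]$ with $|\theta-\theta_n|\geq\delta$. The lower semicircle contributes the complex conjugate of the upper one. Put
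\begin{equation*}
A_n(x):=\frac{F_n(z_n(x))}{(z_n(x)-x)^k\sqrt{2\pi k\,\Phi_n'(z_n(x))}}\neq0.
\end{equation*}
Laplace's method shows that, uniformly in $x\in V_0$, the quantity $F_n^{(k)}(x)/k!$ equals $2\Re A_n(x)+o(|A_n(x)|)$ in case (a) and $A_n(x)(1+o(1))$ in case (b). This proves (b).

In case (a), the saddle point equation gives $A_n'/A_n=L_nM_n(z_n(x))+O(1)$. Since $\Im M(z_0)<0$, the argument of $A_n$ decreases at a rate bounded below by a constant times $L_n$. So $F_n^{(k)}$ changes sign in every subinterval of $V_0$ of length $c_0/L_n$, for a suitable $c_0$.
\end{proof}

The next argument uses the boundary curve familiar from Biane's analysis of free convolution \cite{Bi}.

\begin{proof}[Proof of Proposition \ref{necessary} for $\kappa>0$]
Since $s_n\to\infty$, Lemma \ref{saddle}(a) shows that
\begin{equation}\label{omit}
\Phi(z)\notin[0,\tau]\qquad\text{for all }z\in\C_+.
\end{equation}
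The function $Y:=\kappa/M$ maps $\C_+$ into itself, and $Y(\im y)$ is bounded as $y\to\infty$. So its Herglotz representation has no linear term. Let $\mu$ be its Herglotz measure and put $Q(z):=\int|t-z|^{-2}\mu(\d t)$ for $z\in\overline{\C_+}$, so that $\Im Y(z)=Q(z)\Im z$ in $\C_+$. On the set $\{Q\leq1\}$ the representation of $Y$ converges, and $|Y(z)-Y(z')|\leq|z-z'|$ by the Cauchy--Schwarz inequality. It follows that
\begin{equation}\label{mono}
\big(\Phi(z)-\Phi(z')\big)\big(\Re z-\Re z'\big)\geq0\qquad\text{if }Q(z),Q(z')\leq1\text{ and }\Phi(z),\Phi(z')\in\R.
\end{equation}

By \eqref{omit}, the self-maps $Y$ and $\tau+Y$ of $\C_+$ have no fixed point. By Wolff's theorem, each has a boundary fixed point with angular derivative at most $1$. This point is not $\infty$, as $Y$ has no linear term. We thus obtain $x_1,x_2\in\R$ with
\begin{equation*}
Q(x_1),\,Q(x_2)\leq1,\qquad\Phi(x_1)=0,\qquad\Phi(x_2)=\tau.
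\end{equation*}
If $\tau=0$ we take $x_1=x_2$. Otherwise $x_1<x_2$ by \eqref{mono}.

Let $x_1<x<x_2$ and suppose that $Q(x)>1$. Then $Q(x+\im y)=1$ for some $y>0$, so $\Phi(x+\im y)$ is real. By \eqref{mono} it lies in $[0,\tau]$, which contradicts \eqref{omit}. Hence $Q\leq1$ on $[x_1,x_2]$, and so on the whole closed half-strip above this interval. In particular $Y$ is $1$-Lipschitz there.

The function $Y$ has no zero $x\in[x_1,x_2]$, since then $|M(x+\im y)|\geq\kappa/y$, contrary to \eqref{growth}. Therefore
\begin{equation*}
\int_\R\frac{\rho(\d t)}{(t-x)^2+y^2}=-\frac{\Im M(x+\im y)}y=\frac{\kappa\,Q(x+\im y)}{|Y(x+\im y)|^2}
\end{equation*}
is bounded for $x\in[x_1,x_2]$ and $0<y\leq1$. So $[x_1,x_2]$ is void for $M$, and $M(x_1)M(x_2)>0$. If $\tau>0$, then $\Phi(x_2)-\Phi(x_1)=\tau$ gives condition (a) of Proposition \ref{var}. If $\tau=0$, the last display gives $D\leq M(x_1)^2/\kappa$, which is condition (b).
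\end{proof}

\section{Proof of Theorem \ref{main}}\label{secMain}

For the lower bound we create a gap by moving points. Changes of variables of this kind are a standard tool for log-gases; see for example \cite{Jo}.

A \emph{profile} is a continuous, compactly supported function $\nu$ on $\R$ with $\int\nu=0$, such that $1+\nu$ vanishes on $[-1,1]$ and is positive elsewhere. Put
\begin{equation*}
M_\nu(z):=M_0+\int_\R\frac{\nu(t)}{z-t}\,\d t,\qquad h_\nu(x):=\int_{-\infty}^x\nu(t)\,\d t.
\end{equation*}
Then $M_\nu\in\HH$ has Herglotz measure $(1+\nu)\,\d t$. By Plancherel's theorem, with $\widehat h(\xi)=\int h(x)\e^{-2\pi\im x\xi}\d x$,
\begin{equation}\label{energy}
I(M_\nu)=2\pi^2\int_\R|\xi|\,|\widehat{h_\nu}(\xi)|^2\,\d\xi=-\iint\log|x-y|\,\nu(x)\nu(y)\,\d x\,\d y.
\end{equation}
Let $\Theta$ be the inverse of $x\mapsto x+h_\nu(x)$. It is increasing, it jumps over $(-1,1)$ at one point, and elsewhere it is $C^1$ with derivative bounded below by a positive constant. It equals the identity outside some interval $[-R,R]$, and it maps Lebesgue measure to $(1+\nu)\,\d t$. Write $\Theta_L(x):=L\Theta(x/L)$.

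\begin{lem}\label{transport}
There are random variables $W_L$ such that $\P(X\in\Theta_L\mathcal B)=\E[\mathbf 1_{\mathcal B}(X)\e^{W_L}]$ for every Borel set $\mathcal B$ of configurations. Almost surely $\Theta_LX$ has no point in $(-L,L)$, and as $L\to\infty$,
\begin{equation*}
m_{\Theta_LX}(L\,\cdot)\to M_\nu,\qquad\liminf L^{-2}W_L\geq-\frac\beta2I(M_\nu).
\end{equation*}
\end{lem}

\begin{proof}
For regular $X$, the measures $L^{-1}\sum_{x\in X}\delta_{x/L}$ tend vaguely to Lebesgue measure. Hence $m_{\Theta_LX}(Lz)-m_X(Lz)\to\int\nu(t)(z-t)^{-1}\d t$, which gives the first limit.

Apply (F3) with $V=[-AL,AL]$, where $A\geq2R$, and change variables. This gives the stated identity with
\begin{equation*}
W_L=\frac\beta2\sum_{\substack{x,y\in X\cap V\\x\neq y}}\log\frac{\Theta_Lx-\Theta_Ly}{x-y}+\sum_{x\in X\cap V}\log\Theta_L'(x)+\sum_{x\in X\cap V}\log\frac{\omega(\Theta_Lx)}{\omega(x)},
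\end{equation*}
an expression that does not depend on $A$. Only the $O(L)$ points in $[-RL,RL]$ contribute to the last two sums. The second sum is thus at least $-O(L)$. For $|x|\leq RL$, regularity gives
\begin{equation*}
\log\omega(x)=-\beta x\ \mathrm{p.v.}\!\!\sum_{y\in X\setminus V}\frac1y+O\Big(x^2\sum_{y\in X\setminus V}\frac1{y^2}\Big)=o(L)+O(L/A).
\end{equation*}
So the third sum is $o(L^2)+O(L^2/A)$.

The function $\log\frac{\Theta x-\Theta y}{x-y}$ is bounded below and almost everywhere continuous. So the lower limit of the first term, divided by $\beta L^2/2$, is at least
\begin{equation*}
\iint_{[-A,A]^2}\log\frac{\Theta x-\Theta y}{x-y}\,\d x\,\d y=-I(M_\nu)+2\int_\R\nu(x)\int_{-A}^A\log|x-y|\,\d y\,\d x.
\end{equation*}
On the support of $\nu$, the inner integral is a constant plus $O(1/A)$. Since $\int\nu=0$, letting $A\to\infty$ completes the proof.
\end{proof}

\begin{prop}\label{sufficient}
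Let $\tau,\kappa\geq0$ with $\tau+\kappa>0$, and let $\epsilon>0$. There are a profile $\nu$, a number $\lambda>0$ with $\lambda^2I(M_\nu)<\Lambda(\tau,\kappa)^2+\epsilon$, and a compact interval $V_*$ of length greater than $\tau$, with the following property. Suppose that $L_n\to\infty$, $k_n/L_n\to\kappa$, and the $X_n$ are regular with
\begin{equation*}
X_n\cap(-\lambda L_n,\lambda L_n)=\emptyset,\qquad m_{X_n}(\lambda L_n\,\cdot)\to M_\nu.
\end{equation*}
Then for large $n$ the function $f_{X_n}^{(k_n)}$ has no zero in $L_nV_*$.
\end{prop}

\begin{proof}
By Lemma \ref{good}, there are good parameters and $\lambda>0$ such that $M=M_*$ satisfies
\begin{equation}\label{strict}
\lambda^2I(M)<\Lambda(\tau,\kappa)^2+\epsilon,\qquad M>0\text{ on }[z_1,z_2],\qquad\lambda\ell>\tau+\frac\kappa{M(z_2)}-\frac\kappa{M(z_1)}.
\end{equation}
By \eqref{defn}, the function $h(x):=n(x)-x-z_1-z_2$ satisfies $h=O(|x|^{-1})$ and $h'=O(x^{-2})$. Also $M_*(z)=M_0+\int h'(t)(z-t)^{-1}\d t$.

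Take a smooth $\chi$ supported in $[-1,1]$ and equal to $1$ near $0$, and let $\nu:=(\chi(\cdot/R)h)'$. By Lemma \ref{good}, $\nu$ is a profile for large $R$. As $R\to\infty$, we have $\nu\to h'$ in $L^1$ and $\chi(\cdot/R)h\to h$ in the Sobolev space $H^1$. So $M_\nu\to M_*$ in $\HH$, and $I(M_\nu)\to I(M_*)$ by the first equality in \eqref{energy}, which also holds for $M_*$ and $h$. Fix $R$ so large that \eqref{strict} holds for $M=M_\nu$.

We now use Section \ref{secSad} at the scale $\lambda L_n$. If $\kappa=0$, Lemma \ref{newton} gives the claim with $V_*=\lambda[z_1,z_2]$.

If $\kappa>0$, the relevant map is $\Phi(z)=z-\kappa/(\lambda M_\nu(z))$, and \eqref{strict} says that $\Phi(z_2)-\Phi(z_1)>\tau/\lambda$. The Herglotz representation of $1/M_\nu$ shows that $(1/M_\nu)'$ is convex on $[z_1,z_2]$. So the subset of $[z_1,z_2]$ where $\Phi'>0$ is an interval. It contains a compact interval $[y_1,y_2]$ with $\Phi(y_2)-\Phi(y_1)>\tau/\lambda$. Lemma \ref{saddle}(b) and compactness give the claim with $V_*=\lambda\Phi([y_1,y_2])$.
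\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take any sequences $s_n\to\infty$ and $k_n\geq1$, and put $L_n:=s_n+k_n$. After passing to a subsequence, $(s_n,k_n)/L_n\to(\tau,\kappa)$ with $\tau+\kappa=1$. Since $\Lambda$ is homogeneous, continuous and positive away from the origin, it suffices to prove that
\begin{equation}\label{goal}
L_n^{-2}\log E_{k_n}(s_n)\to-\frac\beta2\Lambda(\tau,\kappa)^2.
\end{equation}

Let $\mathcal A_n\subset\HH$ be the set of functions $m_X(L_n\,\cdot)$ for which $X$ is regular and $f_X^{(k_n)}$ has no zero in $[0,s_n]$. The set $\mathcal K:=\bigcap_j\overline{\bigcup_{n\geq j}\mathcal A_n}$ is compact, and $I\geq\Lambda(\tau,\kappa)^2$ on $\mathcal K$ by Proposition \ref{necessary}. Given $c<\Lambda(\tau,\kappa)^2$, cover $\mathcal K$ by finitely many open neighbourhoods from Proposition \ref{upper}. As $\HH$ is compact, their union contains $\mathcal A_n$ for large $n$. So the upper limit of the left side of \eqref{goal} is at most $-\beta c/2$.

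For the lower bound, take $\nu,\lambda,V_*$ from Proposition \ref{sufficient}. Let $\mathcal B_n$ be the set of configurations $X$ such that
\begin{equation*}
W_{\lambda L_n}\geq-\frac\beta2\big(\Lambda(\tau,\kappa)^2+\epsilon\big)L_n^2
\end{equation*}
and the $k_n$-th derivative of $f_{\Theta_{\lambda L_n}X}$ has no zero in $L_nV_*$. By Lemma \ref{transport} and Proposition \ref{sufficient}, almost every $X$ lies in $\mathcal B_n$ for all large $n$. Hence $\P(X\in\mathcal B_n)\to1$. For large $n$ the interval $L_nV_*$ is longer than $s_n$. So stationarity gives
\begin{equation*}
E_{k_n}(s_n)\geq\P\big(X\in\Theta_{\lambda L_n}\mathcal B_n\big)\geq\P(X\in\mathcal B_n)\exp\Big(-\frac\beta2\big(\Lambda(\tau,\kappa)^2+\epsilon\big)L_n^2\Big).
\end{equation*}
As $c$ and $\epsilon$ are arbitrary, \eqref{goal} follows.
\end{proof}

\section{Proof of Theorem \ref{largest}}\label{secLarge}

Put $L:=\sqrt{\log T}$. An interval of length greater than $s+1$ contains $[j,j+s]$ for some integer $j$. Hence
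\begin{equation}\label{union}
\P\big(G_k(T)>s+1\big)\leq(T+1)E_k(s).
\end{equation}
In case (i), take $s=\tau L$ with $\tau>\tau_*$. By Theorem \ref{main}, the right side of \eqref{union} tends to zero. In case (ii), choose $\epsilon\in(0,1)$ with $(1-\epsilon)\kappa^2>\kappa_c^2$. By the uniformity in Theorem \ref{main}, there is a fixed $s$ such that $\log E_k(s)\leq-(1-\epsilon)k^2/\kappa_c^2$ for all $k$. Then \eqref{union} proves (ii).

It remains to show in case (i) that, for $0<\tau<\tau_*$, the event $\mathcal F:=\{G_k(T)<\tau L\}$ has probability tending to zero. We shall create a gap at each of many distant places, and check that the resulting images of $\mathcal F$ are disjoint.

Take $\nu,\lambda,V_*$ from Proposition \ref{sufficient}, and $\epsilon>0$, such that $\frac\beta2\lambda^2I(M_\nu)<1-2\epsilon$. Fix a metric on $\HH$, and let $R$ be as in the definition of $\Theta$. Let $\mathcal B$ be the set of regular configurations $X$ with
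\begin{equation*}
\#\big(X\cap[-R\lambda L,R\lambda L]\big)\leq3R\lambda L,\qquad W_{\lambda L}\geq-(1-2\epsilon)L^2,\qquad\operatorname{dist}\big(m_{\Theta_{\lambda L}X}(\lambda L\,\cdot),M_\nu\big)\leq\delta_T.
\end{equation*}
By Lemma \ref{transport}, $\P(\mathcal B)\to1$ if $\delta_T\to0$ slowly enough. For integers $1\leq j\leq T^{1-\epsilon}-1$, let $c_j:=jT^\epsilon$. Let $\mathcal B_j$ be the translate of $\mathcal B$ by $c_j$, and let $\Theta^{(j)}(x):=c_j+\Theta_{\lambda L}(x-c_j)$.

We claim that for large $T$ the sets $\Theta^{(j)}(\mathcal F\cap\mathcal B_j)$ are pairwise disjoint. Otherwise, along a sequence $T\to\infty$, there are $i\neq j$, $X\in\mathcal F\cap\mathcal B_i$ and $X'\in\mathcal B_j$ with $\Theta^{(i)}X=\Theta^{(j)}X'$. Then $X$ differs from $\Theta^{(j)}X'$ only in the positions of $O(L)$ points, all at distance at least $T^\epsilon/2$ from $c_j$. So $X$ has no point in $(c_j-\lambda L,c_j+\lambda L)$, and for $z\in\C_+$,
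\begin{equation*}
m_X(c_j+\lambda Lz)=m_{\Theta^{(j)}X'}(c_j+\lambda Lz)+O(LT^{-\epsilon})\to M_\nu(z).
\end{equation*}
By Proposition \ref{sufficient}, $f_X^{(k)}$ eventually has no zero in $c_j+LV_*\subset[0,T]$. This contradicts $X\in\mathcal F$ and proves the claim.

By the claim, Lemma \ref{transport} and stationarity,
\begin{equation*}
1\geq\sum_j\P\big(\Theta^{(j)}(\mathcal F\cap\mathcal B_j)\big)\geq\big\lfloor T^{1-\epsilon}-1\big\rfloor\,T^{-(1-2\epsilon)}\big(\P(\mathcal F)-\P(\mathcal B^c)\big).
\end{equation*}
Hence $\P(\mathcal F)\leq\P(\mathcal B^c)+O(T^{-\epsilon})\to0$. \qed

\appendix
\section{Proof of Proposition \ref{constants}}\label{app}

This appendix uses only Section \ref{secVar}.

\subsection*{The value of $\Lambda(1,0)$}
Let $\mathcal C$ be the curve $\{v_2=0,\ z_1<z_2\}$ from the proof of Lemma \ref{explicit}. As $z_1\to-1$ along $\mathcal C$, we have $r\to1$ and $z_2\to\cos2\sigma_0$, where $\sigma_0\in(0,\pi/2)$ is the limit of $\sigma$. Put $t=\tan\sigma_0$. At this endpoint,
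\begin{equation*}
0=v_2=a-\frac\pi2\frac{\d^2}{\d z^2}\Big[(1+z)^{1/2}(1-z)^{3/2}\Big]_{z=\cos2\sigma_0}=a-\frac{\pi(3-6t^2-t^4)}{8t}.
\end{equation*}
So $t$ is the root named in Proposition \ref{constants}. Along $\mathcal C$,
\begin{equation*}
\frac J{\ell^2}=\frac{\pi^2(3-r^2)}{16r^2C^6}\longrightarrow\frac{\pi^2}8(1+t^2)^3=:c_*.
\end{equation*}
Decreasing $z_2$ slightly from a point of $\mathcal C$ makes $v_2$ positive. Hence $\Lambda(1,0)^2\leq c_*$.

Conversely, take good parameters. Then $M_*\in\HH$, the interval $[z_1,z_2]$ is void for it, and $v_2>0$. Denote by primes the quantities attached to a point of $\mathcal C$. If $z_1'$ is close to $-1$, then $v_1\leq v_1'$ and $v_2\geq v_2'=0$. Apply Lemma \ref{compare}, for the primed parameters, to $z\mapsto M_*(z_1+(z-z_1')\ell/\ell')$. It gives $J/\ell^2\geq J'/\ell'^2$. Letting $z_1'\to-1$ and using Lemma \ref{good}, we get $\Lambda(1,0)^2\geq c_*$.

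\subsection*{The value of $\Lambda(0,1)$}
Write $a=\pi\cot\vartheta$ with $0<\vartheta\leq\pi/2$. By \eqref{defPi},
\begin{equation*}
\Pi|_{r=0}=p(\sigma)^2,\qquad p(\sigma):=2S(1+2C^2)+4C^3\cot\vartheta,\qquad p'(\sigma)=6C(\cos2\sigma-\cot\vartheta\,\sin2\sigma).
\end{equation*}
Since $|p(\sigma)|\leq p(|\sigma|)$, the maximum of $|p|$ is $p(\vartheta/2)=2/\sin(\vartheta/2)$. Letting $r\downarrow0$ in \eqref{defF}, we find
\begin{equation*}
\Lambda(0,1)\leq\frac{6\sqrt3}{\max p^2}=\frac{3\sqrt3}4(1-\cos\vartheta)=:c_{**}.
\end{equation*}

Conversely, take good parameters and let $\kappa:=\ell/(v_2^{-1}-v_1^{-1})$. By the mean value theorem for $1/M_*$, there is $x\in(z_1,z_2)$ with $-\kappa M_*'(x)=M_*(x)^2$. So $M=M_*$ satisfies condition (b) of Proposition \ref{var} at $x$, and \eqref{diag} gives $\sqrt J\geq\kappa c_{**}$. But $\sqrt J/\kappa$ is the value of $F$ for the pair $(0,1)$. By Lemma \ref{good}, $\Lambda(0,1)\geq c_{**}$. Since $\cos\vartheta=a/\sqrt{a^2+\pi^2}$, the proof is complete. \qed

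\end{document}
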